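\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Eb}{\overline{\mathbb E}}
\newcommand{\Et}{\widetilde{\mathbb E}}
\newcommand{\Pb}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ts}{\theta^*}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\stat}{\eps_{\mathrm{stat}}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\spn}{span}

\title{Global statistical guarantees for the EM algorithm:\\
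Mixtures of regressions at every signal-to-noise ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The population-to-sample theory of Balakrishnan, Wainwright and Yu requires the EM algorithm to start near the true parameter. We give a global version of this theory for symmetric models and apply it to the mixture of two linear regressions in dimension $d$. With $n\gtrsim d\log^2 n$ samples, the standard EM algorithm, started in a random direction and run on one fixed data set, attains the minimax rate without logarithmic loss at every signal-to-noise ratio $\eta$. When $\eta$ is bounded below, logarithmically many iterations suffice. With $n\gtrsim d(1+\eta^2)\log(e+\eta)$ samples, the same accuracy is reached from almost every starting point. The exponent of $\eta$ in the latter condition cannot be lowered, because the likelihood otherwise has local maxima nearly orthogonal to the truth. Thus a random start succeeds in a regime where EM is not globally convergent.
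\end{abstract}

\section{Introduction}

The EM algorithm~\cite{DLR} increases the likelihood at each step, but this fact says little about the accuracy of its output. Balakrishnan, Wainwright and Yu~\cite{BWY} showed that if the population EM operator contracts a ball around the true parameter $\ts$, and the sample operator is uniformly close to it, then the iterates started in that ball reach statistical precision. For the symmetric mixture of two regressions, their guarantee requires a large signal-to-noise ratio (SNR) and an initial point within $\|\ts\|/32$ of $\ts$, and is stated for fresh samples at each iteration.

Later work has weakened these requirements. For symmetric Gaussian mixtures, population EM converges globally~\cite{XHM,DTZ}, and Wu and Zhou~\cite{WZ} obtained nearly optimal rates from a random start with $n\gtrsim d\log^3d$ samples. For mixtures of regressions, Klusowski, Yang and Brinda~\cite{KYB} enlarged the basin to a cone, and Kwon et al.~\cite{KQCCD} proved global convergence with sample splitting. The work closest to ours is that of Kwon, Ho and Caramanis~\cite{KHC}, who obtained the minimax rate up to logarithmic factors without sample splitting. Their guarantee from a random start assumes a bounded SNR and, unless the signal is very weak, begins with a different algorithm, called Easy-EM. They also conjectured that a logarithmic dependence on the SNR in their error bound can be removed. Luo and Hashemi~\cite{LH} allow unknown mixing weights; their finite-sample convergence results concern the noiseless model and also make use of Easy-EM.

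Large SNR is a real difficulty for a global analysis. As the noise vanishes, EM becomes alternating minimization for real phase retrieval, which is a discontinuous iteration. That algorithm is well understood with fresh samples~\cite{CPT}. For its complex counterpart on a fixed sample, a random start was shown to succeed with $n\gtrsim d^2$ by Waldspurger~\cite{Wal}, and with $n\gtrsim d^{3/2}$ up to logarithms by Zhang~\cite{Zhang}.

Our first two results (Theorems~\ref{ThmConv} and~\ref{ThmEsc}) are general. They replace the ball of~\cite{BWY} by the complement of a thin band around the hyperplane orthogonal to $\ts$, and bound the time needed to leave this band. The remaining results concern mixtures of regressions. Theorem~\ref{ThmRandom}, the main one, covers unmodified EM from a random start. It removes the Easy-EM phase, the bound on the SNR, and all logarithmic factors in the error bound of~\cite{KHC}. Theorems~\ref{ThmAE} and~\ref{ThmBad} identify the power of the SNR in the sample size needed for convergence from almost every start.

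Section~\ref{SecBack} describes the model. Section~\ref{SecGen} contains the general results, and Section~\ref{SecMOR} states the results for mixtures of regressions. Section~\ref{SecDisc} records what remains open. The model-specific proofs are in the appendices.

\section{Background and model}\label{SecBack}

We observe $n$ independent copies of a pair $(x,y)$, where $x\sim N(0,I_d)$ and
\[
y=\pm\ip{x}{\ts}+\sigma w .
\]
The sign is uniform, $w\sim N(0,1)$, the three sources of randomness are independent, and $\sigma>0$ is known. The SNR is $\eta=\|\ts\|/\sigma$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\E_n$ for the sample average, and $\widehat\Sigma=\E_n[xx^T]$.

\paragraph{EM updates:} Put $f(u,y)=y\tanh(yu/\sigma^2)$. The sample and population EM operators of~\cite{BWY} are
\begin{equation}\label{EqEM}
M_n(\theta)=\widehat\Sigma^{-1}\E_n\big[f(\ip x\theta,y)\,x\big],\qquad
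M(\theta)=\E\big[f(\ip x\theta,y)\,x\big],
\end{equation}
and self-consistency gives $M(\ts)=\ts$. The algorithm is $\theta^{t+1}=M_n(\theta^t)$, with the same data at every step. Up to an increasing affine map, the log likelihood is
\[
\mathcal L(\theta)=\sigma^2\E_n\log\cosh\big(y\ip x\theta/\sigma^2\big)-\tfrac12\ip{\theta}{\widehat\Sigma\theta}.
\]

\paragraph{Statistical precision:} The loss is $\err(\theta)=\min\{\|\theta-\ts\|,\|\theta+\ts\|\}$. Define
\[
\eps=\sqrt{d/n},\qquad
\stat=\sigma\min\big\{(1+\eta^{-1})\,\eps,\ \sqrt\eps\big\}.
\]
The quantity $\stat$ combines the minimax rates of the high, intermediate and low SNR regimes~\cite{CYC,KHC}.

\section{General convergence results}\label{SecGen}

In this section $\ts\neq0$, and $M$ and $M_n$ are arbitrary odd maps of $\R^d$. It is convenient to use polar coordinates. With $e_1=\ts/\|\ts\|$, the \emph{latitude} and the \emph{radial error} of $\theta\ne0$ are
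\[
\psi(\theta)=\arcsin\frac{\ip\theta{e_1}}{\|\theta\|},\qquad
\varrho(\theta)=\Big|\log\frac{\|\theta\|}{\|\ts\|}\Big|.
\]
Away from the poles, $e(\theta)=\|\theta\|\nabla\psi(\theta)$ is the unit vector pointing north.

\subsection{Guarantees away from the equator}

The following condition takes the place of contractivity. The idea of tracking the angle is from~\cite{KQCCD}.

\begin{definition}[Polar stability (PS)]
Let $\gamma\in(0,1]$ and $L\ge1$. The operator $M$ satisfies PS$(\gamma,L)$ if, for every $\theta\neq0$ with $\psi=\psi(\theta)\ge0$ and $\varrho=\varrho(\theta)$, we have $M(\theta)\ne0$ and
\[
\psi(M(\theta))\ge\psi+\gamma\sin\psi\cos\psi,\qquad
\varrho(M(\theta))\le\varrho-\gamma\min\{\varrho,1\}+L\gamma\cos\psi .
\]
\end{definition}

As in~\cite{WZ,DHK}, the sampling error must be measured on a relative scale. We assume
\begin{equation}\label{EqRel}
\|M_n(\theta)-M(\theta)\|\le\nu\|M(\theta)\|,\qquad\text{where}\quad b:=\frac{8\nu}{\gamma}\le\frac1{4L},
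\end{equation}
and call $\{|\psi|\le b\}$ \emph{the band}.

\begin{theorem}\label{ThmConv}
Suppose that PS$(\gamma,L)$ holds and that~\eqref{EqRel} holds at every iterate. If $\theta^\tau$ is outside the band, then so are all later iterates, and
\[
\err(\theta^t)\le Cb\|\ts\|\qquad\text{for all }t\ge C\Big(\tau+\frac{\varrho(\theta^0)+\log(1/b)}{\gamma}\Big),
\]
where $C$ depends only on $L$.
\end{theorem}

\begin{proof}
Write $\psi_t=\psi(\theta^t)$, $\phi_t=\pi/2-\psi_t$ and $\varrho_t=\varrho(\theta^t)$. By oddness we may assume $\psi_\tau>b$. Replacing $M$ by $M_n$ changes $\psi$ and $\varrho$ by at most $2\nu=\gamma b/4$. Hence, when $\psi_t\geq0$,
\[
\psi_{t+1}\ge\psi_t+\tfrac\gamma2\min\{\psi_t,\phi_t\}-\tfrac{\gamma b}4 .
\]
This gives $\psi_{t+1}\ge(1+\gamma/4)\psi_t$ if $b<\psi_t\le\pi/4$, and $\phi_{t+1}\le\max\{(1-\gamma/4)\phi_t,b\}$ if $\phi_t\le\pi/4$. So the iterates stay outside the band, and $\phi_t\le b$ from time $\tau'=\tau+\lceil C\gamma^{-1}\log(1/b)\rceil$ onwards.

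At all times,
\[
\varrho_{t+1}\le\varrho_t-\gamma\min\{\varrho_t,1\}+L\gamma\cos\psi_t+\gamma b/4,
\]
so $\varrho_{\tau'}\le\varrho_0+2L\gamma\tau'$. After time $\tau'$ the last two terms sum to at most $2L\gamma b$. Thus $\varrho_t$ decreases by at least $\frac\gamma2\min\{\varrho_t,1\}$ per step until it enters $[0,4Lb]$, where it stays. This takes at most $C\gamma^{-1}(\varrho_{\tau'}+\log(1/b))$ steps. The bounds on $\phi_t$ and $\varrho_t$ give the claim.
\end{proof}

\subsection{Escape from the equator}

A random direction has latitude of order $d^{-1/2}$, which is usually far inside the band. For smooth operators, escape follows from the classical method of invariant cones.

\begin{definition}[Cone condition (CC)]
Put $\theta^+=M_n(\theta)$ and $e=e(\theta)$. The operator $M_n$ satisfies CC$(\gamma)$ at $\theta$ if there are $\lambda\ge1+\gamma$ and a symmetric matrix $D$, with $De=0$ and $\|D\|\le1$, such that
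\[
\|e(\theta^+)-e\|\le\frac\gamma{16},\qquad
\Big\|\frac{\|\theta\|}{\|\theta^+\|}\nabla M_n(\theta)-\lambda ee^T-D\Big\|\le\frac\gamma{16}.
\]
\end{definition}

\begin{theorem}\label{ThmEsc}
Suppose that PS$(\gamma,L)$ holds. Let $\mathbb B$ be a punctured ball centered at the origin. Suppose that $M_n:\mathbb B\to\mathbb B$ is continuously differentiable, satisfies~\eqref{EqRel} on $\mathbb B$, and satisfies CC$(\gamma)$ at every point of $\mathbb B$ in the band. If $\theta^0$ is uniform on a centered sphere in $\mathbb B$, then
\[
\Pb\big[|\psi(\theta^t)|\le b\big]\le2b\sqrt d\,(1+\gamma/2)^{-t}.
\]
\end{theorem}

\begin{proof}
For $d=1$ the band is empty. Let $d\ge2$ and $\zeta=\gamma/16$, and let $J$ be the normalized Jacobian in the definition. If $v=e+v_\perp$ with $v_\perp\perp e$ and $\|v_\perp\|\le1$, then
\[
\ip{Jv}{e(\theta^+)}\ge\lambda(1-4\zeta)\ge1+\gamma/2 .
\]
The component of $Jv$ orthogonal to $e(\theta^+)$ has norm at most $1+3\lambda\zeta\le\lambda(1-4\zeta)$. So the cone of half-angle $\pi/4$ around $e(\theta)$ is mapped into the corresponding cone at $\theta^+$.

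Fix a meridian of the initial sphere, and let $h(s)$ be the latitude of $\theta^t$ when $\theta^0$ is the point of this meridian with latitude $s$. If $|h(s)|\le b$, all earlier iterates are in the band by Theorem~\ref{ThmConv}. The chain rule then gives $h'(s)\ge(1+\gamma/2)^t$. In particular, the continuous function $h$ can cross $\pm b$ only upwards. Hence $\{s:|h(s)|\le b\}$ is an interval, of length at most $2b(1+\gamma/2)^{-t}$. The initial latitude is independent of the meridian and has density at most $\sqrt d$.
\end{proof}

\section{Consequences for mixtures of regressions}\label{SecMOR}

We return to the operators~\eqref{EqEM}. Throughout, $\delta\in(0,1)$ is arbitrary.

\subsection{Random initialization}

We start at $\theta^0=(\E_ny^2)^{1/2}\,\omega^0$, where $\omega^0$ is uniform on the unit sphere and independent of the data. This choice uses no knowledge of $\ts$.

\begin{theorem}[Random start at every SNR]\label{ThmRandom}
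There is a constant $C$, depending only on $\delta$, such that the following holds for all $\ts\in\R^d$, $\sigma>0$ and $n\ge Cd\log^2(en)$. With probability at least $1-\delta$,
\[
\err(\theta^t)\le2^{T-t}\|\ts\|+C\stat
\qquad\text{for all }t\ge T:=C\Big(1+\min\Big\{\frac1{\eta^2},\sqrt{\frac nd}\Big\}\Big)\log n .
\]
\end{theorem}

The proof is in Appendices~\ref{AppRandom} and~\ref{AppRough}. For $\eta\ge1$ the limiting error is $O(\sigma\sqrt{d/n})$ with no further dependence on $\eta$, as conjectured in~\cite{KHC}.

Theorem~\ref{ThmEsc} handles the escape when $1+\eta^2\le\sqrt{n/d}$. At larger SNR we use a different mechanism. Sampling noise moves the iterates along the equator at speed of order $\eps$ for order $1/\eps$ steps. During this time the labels that change at different steps belong, for the most part, to different observations. As a result, the component along $\ts$ nearly doubles at each step, as it would with fresh data. The condition $n\gtrsim d\log^2n$ says that this phase lasts for at least $\log n$ steps.

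Since the constants do not depend on $\sigma$, the noiseless case follows by a limit.

\begin{corollary}[Real phase retrieval]\label{CorPR}
Let $\sigma=0$ and $\ts\ne0$, and use $f(u,y)=|y|\sign u$ in~\eqref{EqEM}. If $n\ge Cd\log^2(en)$, then with probability at least $1-\delta$ we have $\err(\theta^t)\le2^{T-t}\|\ts\|$ for all $t\ge T:=C\log n$.
\end{corollary}

\subsection{Almost every initialization}

For bounded SNR, the optimal sample size $n\asymp d$ suffices, and the initial point hardly matters.

\begin{theorem}[Convergence from almost every start]\label{ThmAE}
There is a constant $C$, depending only on $\delta$, such that if $n\ge Cd(1+\eta^2)\log(e+\eta)$, then with probability at least $1-\delta$:
\begin{enumerate}
\item[(a)] every local maximizer $\widehat\theta$ of the likelihood has $\err(\widehat\theta)\le C\stat$;
\item[(b)] for Lebesgue-almost every $\theta^0$, the EM iterates converge to a point with error at most $C\stat$.
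\end{enumerate}
\end{theorem}

See Appendix~\ref{AppAE} for the proof. One might hope that $n\gtrsim d$, or at least $n\gtrsim d\log^2n$, gives the same conclusion at every SNR. This is false.

\begin{theorem}[Spurious local maxima]\label{ThmBad}
For each $\kappa\in(1,2)$ there is a constant $C$, depending only on $(\kappa,\delta)$, such that if
\[
Cd\le n\le\min\{d\eta^\kappa,\ d^\kappa\},
\]
then with probability at least $1-\delta$ the likelihood has a local maximizer $\widehat\theta\ne0$ with $|\psi(\widehat\theta)|\le\sqrt{d/n}$. Moreover, for a nonempty open set of initial points, $\err(\theta^t)\ge\|\ts\|/2$ for all $t$.
\end{theorem}

We prove this in Appendix~\ref{AppBad}. It shows that $\eta^2$ in Theorem~\ref{ThmAE} cannot be replaced by a smaller power. When the hypotheses of Theorems~\ref{ThmRandom} and~\ref{ThmBad} both hold, traps exist near the equator, and a random start avoids them.

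\section{Discussion}\label{SecDisc}

For symmetric mixtures of regressions, EM needs neither a pilot estimator, nor a separation condition, nor sample splitting. Some gaps remain. We have not shown that the factor $\log^2n$ in Theorem~\ref{ThmRandom} is necessary. Theorem~\ref{ThmAE} gives no bound on the number of iterations, and Theorem~\ref{ThmBad} matches it only in the exponent of $\eta$, for $n\le d^\kappa$. We have also not optimized the dependence on $\delta$. Gaussian covariates, equal weights and a known noise level are used throughout, and it would be interesting to relax them.

\appendix

\section{Estimates for the EM operators}\label{AppEst}

By scaling, assume $a^2+\sigma^2=1$, where $a=\|\ts\|$. The algorithm and the likelihood are even in each $y_i$, so we may take
\[
y=a\xi+\sigma w\sim N(0,1),\qquad \xi=\ip x{e_1}.
\]
If $a=0$, then $e_1$ is arbitrary. For $\theta=r\omega$ with $\|\omega\|=1$ and latitude $\psi$, put
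\[
g=\ip x\omega,\quad Z=yg,\quad\rho=\E Z=a\sin\psi,\quad k=r/\sigma^2,\quad k_+=k\vee1 .
\]
Then $f=y\tanh(kZ)$ and $f_u=\sigma^{-2}y^2\sech^2(kZ)$.

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $\delta$, but not on $n,d,\ts,\sigma$. The symbol $o(1)$ denotes a quantity that is uniformly small when the constant in the lower bound on $n$ is large. In particular $\eps=o(1)$. Each proof uses a bounded number of \emph{likely} events, whose failure probabilities are made a small fraction of $\delta$ by enlarging constants. We work on their intersection.

\subsection{The population operator}

Let $\chi(z)=\tanh z+z\sech^2z$. As in~\cite{KQCCD}, Gaussian integration by parts gives
\begin{equation}\label{EqStein}
M(\theta)=A\theta+B\ts=m\,\omega+aB\cos\psi\;e(\theta),
\end{equation}
where $A=\E f_u>0$, $B=\E\chi(kZ)$ and $m=\E[Z\tanh kZ]$.

\begin{lemma}\label{LemPop}
The following statements hold with universal constants.
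\begin{enumerate}
\item[(a)] We have $\|M(\theta)\|\le1$, $\|M(\theta)\|\asymp m\asymp k\wedge1$, and $B\asymp\rho\, m$ for $\rho\geq0$. If $a\le1/2$, then
$\|M(\theta)\|\le r\big(1+Ca^2-c(r\wedge1)^2\big)$.
\item[(b)] If $a>0$, then PS$(\gamma,L)$ holds with $\gamma=ca^2\le a^2/2$ and $L=C$.
\item[(c)] If $|\psi|\le c$, then $\sigma^2A\asymp1/k_+$, $rA=\|M(\theta)\|(1+O(a^2\psi^2))$, and
\[
A^{-1}\nabla M(\theta)=\lambda ee^T+D+O(a^2|\psi|).
\]
Here $e=e(\theta)$, $1+a^2/2\le\lambda\le C$, and $D$ is symmetric with $De=0$ and $\|D\|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\|M\|^2\le\E f^2\le\min\{1,Ck^2\}$. Since $\E Z^2=1+2\rho^2$ and $\E Z^4\le C$, we have $\Pb[|Z|\ge1/2]\ge c$, whence $m\gtrsim k\wedge1$. The bivariate normal density gives
\begin{equation}\label{EqSign}
\E\big[\sign Z\,\big|\,|y|,|g|\big]=\tanh\frac{\rho|Z|}{1-\rho^2}.
\end{equation}
For $\rho\ge0$ this is at most $C\rho(1+|Z|)$, and at least $c\rho$ when $|Z|\ge1/2$. As $\chi$ is odd and $\tanh\le\chi\le2\tanh$ on $[0,\infty)$, we get $B\asymp\rho m$. By~\eqref{EqStein},
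\begin{equation}\label{EqNorm}
\|M\|=m\big(1+O(a^4\sin^2\psi\cos^2\psi)\big),\qquad rA=m\big(1+O(a^2\psi^2)\big).
\end{equation}
Finally, $z-\tanh z\gtrsim z(z\wedge1)^2$ for $z\ge0$ gives $m\le k(1+2a^2-c(k\wedge1)^2)$, which implies the last claim.

(b) Let $\psi\ge0$. Since $A>0$, the update does not pass the pole, and
\[
\psi(M(\theta))-\psi=\arctan(aB\cos\psi/m)\asymp a^2\sin\psi\cos\psi .
\]
At fixed $r$ we have $\partial_\psi m=\E[y\ip xe\chi(kZ)]=O(m)$. If $a\le1/2$, then~\eqref{EqSign} and the identity
\begin{equation}\label{EqReg}
\E[\ip xe\mid y,g]=\frac{a\cos\psi\,(y-\rho g)}{1-\rho^2}
\end{equation}
improve this to $O(a\rho m)$. So $|\partial_\psi\log m|\lesssim a^2$ in all cases. Writing $m_*(r)$ for the value of $m$ at the pole, we obtain $\log\|M\|=\log m_*(r)+O(a^2\cos\psi)$. Now $m_*(a)=a$, and
\[
\frac{d\log m_*}{d\log r}=\frac{\E[kZ^2\sech^2kZ]}{\E[Z\tanh kZ]}\in\big[0,\,1-c(k\wedge1)^2\big],
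\]
because $\tanh z-z\sech^2z\gtrsim(z\wedge1)^3$ for $z\ge0$. When $|\log(r/a)|\le1$ we have $k\ge a/3$. Integrating from $a$ to $r$ gives the radial inequality.

(c) Let $\varphi$ be the standard normal density. For small $\rho$, the density of $(y,g)$ is
\[
\varphi(y)\varphi(g)(1+\rho yg)+O\big(\rho^2e^{-(y^2+g^2)/4}\big).
\]
The weight $y^2\sech^2(kyg)$ has integral of order $1/k_+$ against $\varphi(y)\varphi(g)$, and $O(1/k_+)$ against any fixed polynomial times $e^{-(y^2+g^2)/4}$. Hence $\sigma^2A\asymp1/k_+$, and the expectation $\Et$ tilted by this weight has uniformly bounded moments. If $\Et_0$ denotes its value at $\rho=0$, then
\[
\Et g^2=\Et_0g^2+O(\rho^2),\qquad\Et y^2=\Et_0y^2+O(\rho^2),\qquad\Et[yg]=O(|\rho|).
\]
The weight decreases in $|g|$, so $\Et_0g^2\le1$. Under $\Et_0$, the density of $y$ is proportional to $|y|\varphi(y)\int\sech^2(t)\varphi(t/(k|y|))\,dt$. The integral increases in $|y|$, so $\Et_0y^2\ge\E|y|^3/\E|y|=2$.

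Now $A^{-1}\nabla M=\Et[xx^T]$ acts as the identity on $\spn(\omega,e)^\perp$. Its $(\omega,\omega)$ entry lies in $[0,1+O(\rho^2)]$. By~\eqref{EqReg}, its $(\omega,e)$ entry is $O(a|\rho|)$, and its $(e,e)$ entry is
\[
\lambda=1+\frac{a^2\cos^2\psi}{1-\rho^2}\Big(\frac{\Et(y-\rho g)^2}{1-\rho^2}-1\Big)\ge1+\frac{a^2}2 .
\]
Together with~\eqref{EqNorm}, this proves (c).
\end{proof}

\subsection{A uniform law}

By standard Gaussian matrix bounds~\cite{Ver} and a union bound, it is likely that $\|\widehat\Sigma-I\|\lesssim\eps$, $\E_ny^2=1+O(\eps)$, $\max_i(\xi_i^2+y_i^2)\lesssim\log n$, and
\begin{equation}\label{EqSubset}
\sum_{i\in I}\ip{x_i}v^2\lesssim d+|I|\log\frac{en}{|I|}\qquad\text{for all nonempty $I$ and all unit $v$.}
\end{equation}
Call a family of sets \emph{simple} if it is defined by a fixed Boolean combination of boundedly many inequalities which, for each data point, are polynomials of bounded degree in $O(d)$ parameters. Such a family has VC dimension $O(d)$~\cite[Theorem 8.3]{AB}.

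We use a theorem of Li, Long and Srinivasan~\cite{LLS}. If a family has VC dimension $V$, if $\alpha,s,\delta'\in(0,1/2)$, and if $n\ge C(V\log\frac1s+\log\frac1{\delta'})/(\alpha^2s)$, then with probability at least $1-\delta'$ all its sets satisfy $|\Pb_nS-\Pb S|\le\alpha(\Pb_nS+\Pb S+s)$. Apply this with $s=2^{-j}$ and $\delta'=c\delta2^{-j}$ for all $j$ with $2^{-j}\ge C\eps^2\log(1/\eps)$. For a simple family, it is then likely that
\begin{equation}\label{EqSets}
|\Pb_nS-\Pb S|\lesssim\eps\sqrt{\Pb S\,\log(e/\Pb S)}+\eps^2\log(1/\eps)\qquad\text{for all }S .
\end{equation}

\begin{lemma}\label{LemUnif}
Fix $p\in(0,1/2)$, $j\in\{0,1,2\}$, a simple family, and a function $q=q(\xi,w)$ with $0\le q\le C(1+|\xi|+|w|)^4$. It is likely that all functions $h=q\,\one_S\prod_{l\le j}|\ip x{v_l}|$, with $S$ in the family and $\|v_l\|=1$, satisfy
\[
|\E_nh-\E h|\lesssim\eps(\E h+\eps^2)^p+\one\{j=2\}\,\eps^2\max_iq_i .
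\]
The constant may depend on $p$. The same bound holds for mixtures of such functions.
\end{lemma}

\begin{proof}
Fix $p'\in(p,1/2)$ and put $H=\eps^{p-p'}$. The level sets $\{h>z\}$ form a simple family, and the right side of~\eqref{EqSets} is $O(\eps(\Pb S+\eps^2)^{p'})$. Since $\Pb[h>z]\le\E h/z$ and all moments of $h$ are bounded, $\int_0^\infty\Pb[h>z]^{p'}dz\lesssim(\E h)^p$. Integrating~\eqref{EqSets} over $z\in[0,H]$ proves the bound for $h\wedge H$.

For the rest, $\E[h\one_{h>H}]\lesssim\eps^2$, and only $O(n\eps^{1+2p'})$ sample points have $h>H$. By~\eqref{EqSubset}, those with $q\le H$ contribute $O(H\eps^{1+2p'}\log(1/\eps))=O(\eps^{1+2p})$ to $\E_nh$. By Markov's inequality it is likely that $\E_n[(1+\xi^2)q^2\one_{q>H}]\lesssim\eps^4$. For $j\le1$, the points with $q>H$ therefore contribute $O(\eps^2)$, by Cauchy--Schwarz. For $j=2$, condition on $(\xi_i,w_i)_i$ and let $\Gamma$ be the Gaussian matrix of the other coordinates. The bound $\E\|Q^{1/2}\Gamma\|\lesssim\sqrt{\operatorname{tr}Q}+\sqrt{d\|Q\|}$, with $Q=\operatorname{diag}(q_i\one_{q_i>H})$, shows that they likely contribute $O(\eps^2+\eps^2\max_iq_i)$. Mixtures are handled by Jensen's inequality.
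\end{proof}

We take $p=0.45$ except in Appendix~\ref{AppBad}. Signed products are treated by splitting $S$ according to sign. To write the functions of interest as mixtures, note that $\sech z$, $\sech^2z$ and $\tanh(z)/z$ are mixtures of indicators $\one\{|z|\le\ell\}$. Also, if $\Upsilon$ has density $\frac12\sech^2$, then
\begin{equation}\label{EqMix}
f(u,y)=|y|\,\E_\Upsilon\sign\big(u+\sigma^2\Upsilon/|y|\big).
\end{equation}

\subsection{The sample operator}

\begin{lemma}\label{LemSamp}
If $n\ge Cd$, the following statements are likely.
\begin{enumerate}
\item[(a)] $\|M_n(\theta)-M(\theta)\|\lesssim\eps\|M(\theta)\|$ for all $\theta$ with $k\ge\eps^2$. If $\eps\log n\le1$, this holds for all $\theta$.
\item[(b)] $\|\nabla M_n(\theta)-\nabla M(\theta)\|\lesssim A\big(\eps k_+^{0.55}+k_+\eps^{1.9}+k_+\eps^2\log n\big)$ for all $\theta$ with $|\psi|\le c$.
\item[(c)] There is $c_0>0$ such that, if $\sigma\le c_0$, then
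$\|M_n(\theta)-\ts\|\le\frac12\|\theta-\ts\|+C\sigma\eps$ whenever $\|\theta-\ts\|\le c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The factor $\widehat\Sigma^{-1}$ causes a relative error $O(\eps)$, so it suffices to bound the sample averages.

(a) For $k\ge1$, apply Lemma~\ref{LemUnif} to~\eqref{EqMix}. For $k\le1$, write $f=ky^2g\,\tanh(kZ)/(kZ)$. The lemma with $q=y^2$ gives a deviation $O(k(\eps+\eps^2\log n))$. With $q=y^2\one\{y^2\le1/\eps\}$ it gives $O(k\eps)$, and the omitted terms contribute $O(\eps^3)$ by $|f|\le|y|$, Cauchy--Schwarz and Markov's inequality.

(b) Apply the lemma to $h=y^2\sech^2(kZ)|\ip x{v_1}\ip x{v_2}|$, for which $\E h\lesssim1/k_+$, and use $\sigma^{-2}\asymp Ak_+$.

(c) Put $z=\ip x\ts$ and $\Delta=\ip x{\theta-\ts}$, so that
$M_n(\theta)-\ts=\widehat\Sigma^{-1}\E_n[(f(z+\Delta,y)-z)x]$.
If $|y|\ge2\sigma|w|$, then $|f(z,y)-y|\le2|y|e^{-y^2/\sigma^2}\lesssim\sigma$. Otherwise $|f(z,y)-y|\le4\sigma|w|$. Hence $|f(z,y)-z|\lesssim\sigma W$, where $W=1+|w|$. The vector $\E_n[(f(z,y)-z)x]$ has mean zero by self-consistency, so its norm is likely $O(\sigma\eps)$.

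If $|y|>4\max\{|\Delta|,\sigma W\}$, then $yu\ge y^2/2$ and $f_u(u,y)\le1/10$ for $u$ between $z$ and $z+\Delta$. In general, $|f(z+\Delta,y)-f(z,y)|\le\min\{2|y|,|\Delta|y^2/\sigma^2\}$. So this difference is at most
\[
\frac{|\Delta|}{10}+8|\Delta|\one\{|y|\le4|\Delta|\}+16W^2|\Delta|\one\{|y|\le4\sigma W,\ W^2\le1/\eps\}+8\sigma W\one\{W^2>1/\eps\}.
\]
Multiply by $|\ip xv|$, for a unit $v$, and average over the sample. The first two indicator events have probabilities tending to zero with $c_0$. By Lemma~\ref{LemUnif}, the first three terms give at most $\|\theta-\ts\|/4$ when $c_0$ is small. The last gives $O(\sigma\eps)$, by Cauchy--Schwarz and Markov's inequality.
\end{proof}

\section{Proofs for random initialization}\label{AppRandom}

\subsection{Proof of Theorem~\ref{ThmRandom}}

Here $\eps\log n=o(1)$. By Lemma~\ref{LemSamp}(a), the deviation bound in~\eqref{EqRel} holds everywhere with $\nu=C\eps$. All radii $r_t=\|\theta^t\|$ lie in $(0,2]$. Let $K$ be a large constant.

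\paragraph{Case $a^2\le K\eps$:} Lemma~\ref{LemPop}(a) gives
\begin{equation}\label{EqWeak}
r_{t+1}\le r_t(1+CK\eps-cr_t^2).
\end{equation}
While $r_t^2\ge C'K\eps$, the quantity $r_t^{-2}$ increases by at least a constant at each step. Otherwise $r_{t+1}\le2r_t$. So $r_t\lesssim\sqrt\eps$ for $t\ge C/\eps$. In this case $a\lesssim\sqrt\eps\asymp\stat$ and $T\ge C/\eps$, which proves the claim.

\paragraph{Case $a^2>K\eps$:} By Lemma~\ref{LemPop}(b), we have $\gamma\asymp a^2$ and $b\asymp\eps/a^2\le1/K$, so Theorem~\ref{ThmConv} applies for large $K$. We claim that the iterates likely leave the band within $Ca^{-2}\log n$ steps. Given this, and since $\varrho(\theta^0)\lesssim\log n$, Theorem~\ref{ThmConv} yields $\err(\theta^t)\lesssim\eps/a$ for $t\ge Ca^{-2}\log n$. Here $a^{-2}=1+\eta^{-2}\leq1/\eps$ and $\stat\asymp\sigma\eps/a$. This finishes the proof if $\sigma>c_0$. Otherwise we iterate Lemma~\ref{LemSamp}(c), or its mirror image at $-\ts$.

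For $\sigma^2\le\eps$, the claim is proved in Appendix~\ref{AppRough}. For $\sigma^2>\eps$, we verify CC$(\gamma)$ at the points of the band with $r\le2$. The factor in parentheses in Lemma~\ref{LemSamp}(b) is $O(\eps)$ if $a\le1/2$, since then $k_+\le3$. It is $o(1)$ if $a>1/2$, since $k_+\le2/\eps$. By Lemma~\ref{LemPop}(c),
\[
\frac{\|\theta\|}{\|M_n(\theta)\|}\nabla M_n(\theta)=\lambda ee^T+D+
\begin{cases}O(\eps),&a\le1/2,\\ o(1),&a>1/2 .\end{cases}
\]
The angle between $\theta$ and $M_n(\theta)$ is $O(a^2b+\eps)=O(\eps)$, so $\|e(M_n(\theta))-e(\theta)\|\lesssim\eps$. These implied constants do not depend on $K$. Hence CC$(\gamma)$ holds for large $K$. Theorem~\ref{ThmEsc}, applied conditionally on the data, gives the claim. \qed

\subsection{Proof of Corollary~\ref{CorPR}}

Let $X$ be the design matrix and $\Pi$ the orthogonal projection onto its range. Keep $\ts$, $X$, $w$ and $\omega^0$ fixed, and let $\sigma\to0$ along a sequence. For the noiseless iterates with $t\ge1$, we have $X\theta^t=\Pi(s_i\ip{x_i}\ts)_i$ for some sign vector $s$. For fixed $s$, each entry is a rational function of $X$. It is not identically zero, as one sees by taking $X$ with exactly $d$ nonzero rows. Thus, almost surely, no entry of any $X\theta^t$ vanishes. By induction, each noisy iterate converges to the noiseless one. The conclusion of Theorem~\ref{ThmRandom} holds for infinitely many terms of the sequence with probability at least $1-\delta$, and we pass to the limit. \qed

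\section{Escape at high signal-to-noise ratio}\label{AppRough}

Assume $\sigma^2\le\eps$, so that $b\asymp\eps$. Put $\tau=\lceil\log n\rceil$ and recall that $\eps\tau=o(1)$. If $\eps\sqrt d$ is below a small constant, then $\theta^0$ is likely outside the band. We may therefore assume $d\gtrsim\sqrt n$. It follows that
\begin{equation}\label{EqTiny}
n^{-1/2}\log^Cn\lesssim\eps^{1.9}\qquad\text{for each fixed }C,
\end{equation}
and we call terms of order $n^{-1/2}\log^Cn$ \emph{negligible}.

On $\R^n$ we use the inner product $\ip uv_n=\frac1n\sum_iu_iv_i$, with its norm $\|\cdot\|_n$ and its distances. Let $\cR$ be the range of $X$, and write $\xi=Xe_1$, $u^t=X\theta^t$ and $f^t=(f(u^t_i,y_i))_i$. Then
\[
u^{t+1}=\Pi f^t .
\]
Let $\beta^t$ be the component of $\theta^t$ orthogonal to $e_1$.

\subsection{Revealing the projection}

We use the conditioning method of Bolthausen~\cite{Bol} and Bayati and Montanari~\cite{BM}. It was applied to alternating minimization by Zhang~\cite{Zhang}, and related exact couplings appear in~\cite{Lu,CSX}. What is needed here is control of the resulting memory terms relative to the size of the signal.

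Put $G^0=X\beta^0/\|\beta^0\|$ and $W_0=\spn(\xi,G^0)$. Given $(\theta^0,\xi,y,G^0)$, the space $\cR\cap W_0^\perp$ is uniformly distributed in $W_0^\perp$. Suppose we have revealed a $\Pi$-invariant space $W_t\ni u^t$ of dimension $2t+2$ and the action of $\Pi$ on it, and that $\cR\cap W_t^\perp$ is conditionally uniform of dimension $d-t-2$. Then $f^t$ is known. Choose a unit vector $p^t\perp W_t$ with $f^t\in W_t+\R_{\ge0}\,p^t$, and reveal
\[
\Pi p^t=\lambda_tp^t+\sqrt{\lambda_t(1-\lambda_t)}\,q^{t+1}.
\]
By orthogonal invariance, $\lambda_t\sim\mathrm{Beta}(\frac{d-t-2}2,\frac{n-d-t}2)$, and $q^{t+1}$ is an independent uniform unit vector orthogonal to $W_t+\R p^t$. On the plane spanned by $p^t$ and $q^{t+1}$, the map $\Pi$ is the projection onto
\[
v^{t+1}=\sqrt{\lambda_t}\,p^t+\sqrt{1-\lambda_t}\,q^{t+1}.
\]
Adding this plane to $W_t$ gives $W_{t+1}$, and invariance on $W_{t+1}^\perp$ continues the induction. Note that $\cR\cap W_t=W_0\oplus\spn(v^1,\dots,v^t)$.

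Multiplying $q^{t+1}$ by an independent Gaussian radius, and adding an independent Gaussian vector of $W_t+\R p^t$, produces $G^{t+1}\sim N(0,I_n)$ independent of the past. Thus the rows $(\xi_i,y_i,G^0_i,\dots,G_i^\tau)$ are i.i.d. By Markov's inequality and a union bound, it is likely that for all $t\le\tau$:
\begin{itemize}
\item $\lambda_t=(1+o(1))\eps^2$ and $|\ip\xi{G^t}_n|\lesssim(1+t)/\sqrt n$;
\item $\|G^t-q^t\|_n$ is negligible for $t\ge1$, as is the difference between the identity and the Gram matrix of $\xi,G^0,\dots,G^\tau$.
\end{itemize}
Let $\cG=\spn(\xi,G^0,\dots,G^\tau)$. The vectors $(I-\Pi)q^{t+1}$ are orthogonal, with norms $\sqrt{\lambda_t}$. Consequently
\begin{equation}\label{EqClose}
\dist(z,\cR)\lesssim\eps\|z\|_n\quad(z\in\cG),\qquad\dist(v^t,\cG)\lesssim\eps\quad(1\le t\le\tau).
\end{equation}
Put $\mu_{t,s}=\ip{u^t}{v^s}_n=\ip{f^{t-1}}{v^s}_n$ for $1\le s\le t$. Then
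\begin{equation}\label{EqInnov}
\mu_{t,t}=\sqrt{\lambda_{t-1}}\,\dist(f^{t-1},W_{t-1}).
\end{equation}

\emph{From now on we suppose that $\theta^0,\dots,\theta^{\tau+1}$ all lie in the band.} We derive a contradiction deterministically on the likely events, and do not condition on this supposition.

\subsection{Motion along the equator}

In the band, for $r\geq1/2$, we have $m=\E|Z|+O(1/k)=2/\pi+O(\eps)$. Let $A_t$ be the value of $A$ at $\theta^t$. By~\eqref{EqNorm} and Lemma~\ref{LemSamp}(a), up to errors $O(\eps)$,
\[
r_0=1,\quad A_0=2/\pi,\qquad r_t=2/\pi,\quad A_t=1\quad(t\ge1).
\]
In particular, $\|\theta^{t+1}-\theta^t\|\lesssim\eps$ for $t\ge1$. Lemma~\ref{LemUnif}, applied to $y^2-f^2=y^2\sech^2(kZ)$, gives $\|f^t\|_n=1+o(1)$. As $\|\Pi f^0\|_n=2/\pi+o(1)$, we get from~\eqref{EqClose} that
\begin{equation}\label{EqFzero}
\dist(f^0,\cR)\gtrsim1,\qquad\dist(f^0,\cG)\gtrsim1 .
\end{equation}
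Define $z^t=\beta^t/(A_0\cdots A_{t-1})$ and $V_t=z^{t+1}-z^t$. The nonempty products here equal $2/\pi+o(1)$.

\begin{lemma}\label{LemMotion}
For distinct $s,t\le\tau$,
\[
\|f^t-f^s\|_n^2\lesssim\eps|t-s|,\qquad\|V_t-V_s\|\lesssim\eps(\eps|t-s|)^{1/5},\qquad\|V_s\|\asymp\dist(V_s,\R z^s)\asymp\eps .
\]
\end{lemma}

\begin{proof}
By~\eqref{EqStein}, $A_0\cdots A_tV_t$ is the component of $(M_n-M)(\theta^t)$ orthogonal to $e_1$. So $\|V_t\|\lesssim\eps$ and $\|z^t-z^s\|\lesssim\eps|t-s|$.

Consider any two points $\theta,\theta'$ of the band with norms in $[1/2,2]$. Let $\bar\omega,\bar\omega'$ be their normalized projections onto $e_1^\perp$, and suppose that $\Delta=\|\bar\omega-\bar\omega'\|+\eps\leq1$. Let $S$ be the event that the two signs in~\eqref{EqMix} differ. On $S$,
\[
|\ip x{\bar\omega+\bar\omega'}|\le|\ip x{\bar\omega-\bar\omega'}|+C\eps\big(|\xi|+|\Upsilon|/|y|\big).
\]
The Gaussian variable on the left has variance at least one, and is independent of $y$ and of the right side. Hence $\E[y^2\one_S]\lesssim\Delta$, and $\E[|y\ip xv|\one_S]\lesssim\sqrt\Delta$ for unit $v$. In particular $\|M(\theta)-M(\theta')\|\lesssim\sqrt\Delta$. Lemma~\ref{LemUnif} now gives
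\[
\E_n\big(f(\ip x\theta,y)-f(\ip x{\theta'},y)\big)^2\lesssim\Delta,\qquad
\|(M_n-M)(\theta)-(M_n-M)(\theta')\|\lesssim\eps\Delta^{1/5}.
\]
These bounds imply the first two claims. By~\eqref{EqInnov} and~\eqref{EqFzero},
$\dist(V_0,\R z^0)\asymp\dist(u^1,W_0)=\mu_{1,1}\asymp\eps$.
The last claim follows since $V_s=V_0+o(\eps)$ and $z^s=z^0+o(1)$.
\end{proof}

Because different observations change sign at different times, the vectors $f^t$ are quantitatively linearly independent.

\begin{lemma}\label{LemGram}
For all real $\kappa_0,\dots,\kappa_\tau$, the vector $h=\sum_{r=0}^\tau\kappa_rf^r$ satisfies $\dist(h,\cG)\gtrsim\sqrt\eps\,\max_r|\kappa_r|$.
\end{lemma}

\begin{proof}
Put $S_j=\sum_{r\ge j}\kappa_r-\sum_{r<j}\kappa_r$, and choose $s\le\tau$ with $|S_s|=S_*:=\max_j|S_j|$; note that $S_{\tau+1}=-S_0$. Every $\kappa_j$ and every sum $\sum_{r\ge j}\kappa_r$ is at most $S_*$ in absolute value. Summation by parts gives
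\begin{equation}\label{EqAbel}
\|h\|_n\lesssim S_*(1+\tau\sqrt\eps),\qquad
\Pi h=X\sum_r\kappa_r\theta^{r+1}=X\big(S_0A_0z^s+O(S_*\eps\tau)\big).
\end{equation}
For a large constant $H$, let $J$ be the set of indices with
\[
|\xi_i|\le2,\quad\tfrac12\le|y_i|\le2,\quad\ip{x_i}{z^s}\in[H\eps,2H\eps],\quad\ip{x_i}{V_s}\in[4H\eps,5H\eps].
\]
For an independent observation, $(\ip x{z^s},\ip x{V_s}/\eps)$ is a uniformly nondegenerate Gaussian pair by Lemma~\ref{LemMotion}, and is independent of $(\xi,y)$. So Lemma~\ref{LemUnif} gives, with constants depending on $H$,
\begin{equation}\label{EqJ}
|J|\asymp n\eps,\qquad\frac1{|J|}\sum_{i\in J}|\ip{x_i}v|\lesssim\|v\|\quad\text{for all }v .
\end{equation}
Grouping the values of $|r-s|$ dyadically, with all time indices in $[0,\tau]$, we have
\[
\max_{r\ne s}\frac{|\ip{x_i}{z^r-z^s-(r-s)V_s}|}{|r-s|}\le\sum_{1\le2^j\le2\tau}2^{1-j}\sum_{|l-s|\le2^j}|\ip{x_i}{V_l-V_s}| .
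\]
By~\eqref{EqJ} and Lemma~\ref{LemMotion}, the right side has average $O(\eps(\eps\tau)^{1/5})=o(\eps)$ over $J$. By~\eqref{EqAbel}, the average of $|(\Pi h)_i|$ over $J$ is $o(S_*)$. Hence, for at least half of the $i\in J$, the maximum above is at most $\eps$ and $|(\Pi h)_i|\le S_*/8$.

Fix such an $i$. We have $u_i^r=A_0\cdots A_{r-1}\ip{x_i}{z^r}+O(\eps)$, with a constant independent of $H$. For large $H$, it follows that $u^r_i$ is negative for $r<s$ and positive for $r\ge s$, and that $|u_i^r|\ge cH\eps(1+|r-s|)$. As $\sigma^2\le\eps$,
\[
\big|h_i-|y_i|S_s\big|\le4S_*\sum_re^{-cH(1+|r-s|)}\le S_*/8 .
\]
Thus $|h_i-(\Pi h)_i|\ge S_*/4$, and so $\dist(h,\cR)\gtrsim\sqrt\eps S_*$. Finally, \eqref{EqClose} gives $\dist(h,\cR)\le\dist(h,\cG)+C\eps\|h\|_n$. The last term is $o(\sqrt\eps S_*)$ by~\eqref{EqAbel}.
\end{proof}

\subsection{A scalar recursion}

By Lemma~\ref{LemGram} and induction, $\xi,G^0,\dots,G^t,f^0,\dots,f^{t-1}$ is a basis of $W_t$ for $t\le\tau$. Write
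\begin{equation}\label{EqRep}
u^t=\alpha_t\xi+\sum_{s\le t}c_{t,s}G^s+\sum_{s<t}\kappa_{t,s}f^s .
\end{equation}
The coefficient of $f^r$ in $v^s$ vanishes for $r\ge s$. Otherwise it is $O(\sqrt\eps)$, by~\eqref{EqClose} and Lemma~\ref{LemGram}. For $s=1$ it is $O(\eps)$, by~\eqref{EqFzero}. Since $|\mu_{t,1}|\le\dist(u^t,W_0)\lesssim\eps t$, we obtain
\begin{equation}\label{EqKappa}
|\kappa_{t,r}|\lesssim\sqrt\eps\sum_{s=\max\{2,r+1\}}^t|\mu_{t,s}|+\eps^2t\,\one\{r=0\}.
\end{equation}
In particular $|\kappa_{t,r}|\lesssim1$ by Cauchy--Schwarz, and then $|c_{t,s}|\lesssim1+t$. Lemma~\ref{LemGram} and~\eqref{EqInnov} give
\begin{equation}\label{EqFresh}
c_{t,t}=(1+o(1))\mu_{t,t}\gtrsim\eps^{3/2}\quad(t\ge1),\qquad c_{0,0}\asymp1 .
\end{equation}
Put $\bar\alpha_t=\ip\xi{u^t}_n$, which is $O(\eps)$ in the band. As $\Pi\xi=\xi$, we have $\bar\alpha_{t+1}=\ip\xi{f^t}_n$. Pairing~\eqref{EqRep} with $\xi$ gives
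\begin{equation}\label{EqAlpha}
\bar\alpha_t=(1+o(1))\alpha_t+\sum_{s<t}\kappa_{t,s}\bar\alpha_{s+1}+O\big((1+t)^3/\sqrt n\big).
\end{equation}
Hence $\alpha_t=O(\eps\tau)=o(1)$ for all $t\le\tau$.

Now freeze the coefficients. For an independent scalar row $(\xi,y,G_0,\dots,G_\tau)$, define
\[
U_t=\alpha_t\xi+\sum_{s\le t}c_{t,s}G_s+\sum_{s<t}\kappa_{t,s}F_s,\qquad F_t=f(U_t,y).
\]
On the $i$th sample row, this recursion returns exactly $u_i^t$ and $f_i^t$. Let $\Eb$ denote expectation over the independent row, after multiplication by $\one\{|y|\le4\sqrt{\log n}\}$. It is likely that
\begin{equation}\label{EqScalar}
\big|(\E_n-\Eb)\big[\phi\,f(U_t-\varsigma\xi+z,y)\big]\big|\lesssim\frac{(1+t)^C}{\sqrt n}
\end{equation}
for all $t\le\tau$, all $\phi\in\{1,\xi,\xi^2,G_0,\dots,G_t\}$, all real $\varsigma,z$, and \emph{all} values of the coefficients.

To see this, recall that a class with $N$ real parameters, whose membership test uses $N'$ arithmetic operations, comparisons and exponentials, has VC dimension $O(N^2N'^2)$~\cite[Theorem 8.14]{AB}. For the subgraphs of the functions in~\eqref{EqScalar}, both $N$ and $N'$ are $O((1+t)^2)$. The envelope $|\phi y|$ is bounded in $L^2$. The maximal inequality for VC-subgraph classes~\cite[Theorems 2.6.7 and 2.14.1]{VW} therefore bounds the expected supremum by $C(1+t)^4/\sqrt n$. The truncation costs $O(1/n)$. Markov's inequality, with failure probability $c\delta(1+t)^{-3}$ for each pair $(t,\phi)$, proves~\eqref{EqScalar}.

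We need two bounds on the response of $F_t$ to a perturbation. The first is crude. Since $f(\cdot,y)$ is increasing with total variation $2|y|$, inequality~\eqref{EqFresh} gives
\begin{equation}\label{EqCrude}
\sup_z\E_{G_t}f_u(z+c_{t,t}G_t,y)\lesssim\eps^{-3/2}\sqrt{\log n}\qquad\text{for }|y|\le4\sqrt{\log n}.
\end{equation}
The second shows that, on average, the response has its population value.

\begin{lemma}\label{LemResp}
Uniformly in $t\le\tau$ and $|\varsigma|\le2|\alpha_t|$,
\[
\Eb f_u(U_t-\varsigma\xi,y)=\frac2{\pi r_t}+o(1),\qquad\Eb\big[\xi^2f_u(U_t-\varsigma\xi,y)\big]=\frac4{\pi r_t}+o(1).
\]
\end{lemma}

\begin{proof}
For $\phi\in\{1,\xi^2\}$, put
\[
\Phi(z)=\Eb[\phi f(U_t-\varsigma\xi+z,y)],\qquad\Phi_0(z)=\E[\phi f(\ip x{\theta^t-\varsigma e_1}+z,y)],
\]
where $\theta^t$ is held fixed. Let $\varphi_s$ be the $N(0,s^2)$ density. By~\eqref{EqMix},
\[
\Phi_0'(z)=2\E\Big[\phi\,|y|\,\varphi_{\|\beta^t\|}\big((\ip{\theta^t}{e_1}-\varsigma)\xi+z+\sigma^2\Upsilon/|y|\big)\Big].
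\]
This is bounded. For $z=o(1)$ it has the value claimed in the lemma, by dominated convergence and the identities $\E|\xi|=\sqrt{2/\pi}$ and $\E|\xi|^3=2\sqrt{2/\pi}$.

The functions $\Phi$ and $\Phi_0$ have the same empirical counterpart. Take $\ell=\eps^{1.6}$. By~\eqref{EqScalar}, \eqref{EqTiny} and Lemma~\ref{LemUnif}, their increments over any interval of length $\ell$ differ by $O(\eps^{1.9}+\eps\ell^{0.45})=o(\ell)$.

By~\eqref{EqFresh}, $\Phi=\Phi_1*\varphi_s$ for a bounded nondecreasing function $\Phi_1$ and $s=c\eps^{3/2}\ge\ell$. The increments of $\Phi$ over intervals of length $s$ are $O(s)$. So are those of $\Phi_1$, since $\Phi(z+s)-\Phi(z)\gtrsim\Phi_1(z+s)-\Phi_1(z)$. Therefore
\[
|\Phi''(z)|\le\int|\varphi_s'(z-z')|\,d\Phi_1(z')\lesssim1/s .
\]
It follows that $\Phi'(0)=(\Phi(\ell)-\Phi(0))/\ell+O(\ell/s)$, and $\ell/s=o(1)$.
\end{proof}

\subsection{Controlling the memory terms}

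Put $\Lambda_j=(3/2)^j/(j+10)^2$ for $j\ge0$. These weights satisfy
\begin{equation}\label{EqWeights}
\Lambda_{j+1}\ge1.2\,\Lambda_j,\qquad j+1\lesssim\Lambda_j,\qquad\sum_{i=0}^j\Lambda_i\Lambda_{j-i}\lesssim\Lambda_j .
\end{equation}

\begin{lemma}\label{LemMemory}
For $r<t\le\tau$, we have $|\kappa_{t,r}|\lesssim\eps^2\Lambda_{t-r}$.
\end{lemma}

\begin{proof}
For $2\le s\le\tau$, let $D_{t,s}=\Eb|\partial F_t/\partial G_s|$, which vanishes for $t<s$. Up to a negligible term, $|\ip{f^t}{G^s}_n|\le D_{t,s}$. For $t\ge s$ this follows from~\eqref{EqScalar} and integration by parts, and for $t<s$ from $f^t\perp q^s$.

Let $t\ge s$. Since $f^{s-2}\perp p^{s-1}$, Lemma~\ref{LemMotion} gives $|\ip{f^{t-1}}{p^{s-1}}_n|\lesssim\sqrt\eps\,(t-s+1)$. By the definition of $v^s$,
\begin{equation}\label{EqMu}
|\mu_{t,s}|\le D_{t-1,s}+C\eps^{3/2}(t-s+1).
\end{equation}
Pair~\eqref{EqRep} with $G^s$, and use $\ip{u^t}{q^s}_n=\sqrt{1-\lambda_{s-1}}\,\mu_{t,s}$. This gives
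\[
|c_{t,s}|\le|\mu_{t,s}|+\sum_{r=s}^{t-1}|\kappa_{t,r}|D_{r,s}+O(\eps^{1.9}).
\]
Next,
\[
\frac{\partial F_t}{\partial G_s}=f_u(U_t,y)\Big(c_{t,s}+\sum_{r=s}^{t-1}\kappa_{t,r}\frac{\partial F_r}{\partial G_s}\Big).
\]
For the first term we use Lemma~\ref{LemResp}, noting that $2/(\pi r_t)=1+o(1)$. For the others we use~\eqref{EqCrude}, since $F_r$ does not involve $G_t$. Altogether,
\begin{equation}\label{EqD}
D_{t,s}\le1.1\,D_{t-1,s}+C\eps^{3/2}(t-s+1)+C\eps^{-3/2}\sqrt{\log n}\sum_{r=s}^{t-1}|\kappa_{t,r}|D_{r,s}.
\end{equation}

We show by induction on $t$ that $D_{t,s}\le C_1\eps^{3/2}\Lambda_{t-s}$ for all $2\le s\le t$, where $C_1$ is a large constant. Assume this at all times before $t$. Then~\eqref{EqMu}, \eqref{EqKappa} and~\eqref{EqWeights} give $|\kappa_{t,r}|\le CC_1\eps^2\Lambda_{t-r}$. By~\eqref{EqD},
\[
D_{t,s}\le\Big(\frac{1.1}{1.2}C_1+C+CC_1^2\sqrt{\eps\log n}\Big)\eps^{3/2}\Lambda_{t-s},
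\]
with $C$ independent of $C_1$. Since $\eps\log n=o(1)$, the induction closes, and it proves the bound on $\kappa_{t,r}$ along the way.
\end{proof}

\subsection{Growth of the signal}

We compare the recursion with its copy under a change of sign of the signal coordinate, a device related to the random-sign sequences of~\cite{CCFM,WZ}. Let $F_t^-$ be $F_t$ evaluated at $(-\xi,-y,G_0,\dots,G_t)$. This substitution preserves the law of the row, so $\Eb[\xi F_t]=\frac12\Eb[\xi(F_t-F_t^-)]$. Put $O_t=\sum_{s<t}\kappa_{t,s}(F_s-F_s^-)$. As $f$ is even in $y$,
\[
F_t-F_t^-=\int_0^{2\alpha_t}\xi f_u(U_t-\varsigma\xi,y)\,d\varsigma+\big[f(U_t-2\alpha_t\xi,y)-f(U_t-2\alpha_t\xi-O_t,y)\big].
\]
The variable $O_t$ does not involve $G_t$. By~\eqref{EqCrude} and Lemma~\ref{LemMemory}, the absolute value of the bracket, averaged over $G_t$, is at most $C\sqrt{\eps\log n}\sum_{s<t}\Lambda_{t-s}|F_s-F_s^-|$. Let $\Delta_t=\Eb|\xi(F_t-F_t^-)|$. Lemma~\ref{LemResp} and~\eqref{EqScalar} now yield
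\begin{align}
\Delta_t&\le C|\alpha_t|+o(1)\sum_{s<t}\Lambda_{t-s}\Delta_s,\label{EqDelta}\\
\bar\alpha_{t+1}&=\Big(\frac4{\pi r_t}+o(1)\Big)\alpha_t+o(1)\sum_{s<t}\Lambda_{t-s}\Delta_s+O\Big(\frac{(1+t)^C}{\sqrt n}\Big).\label{EqGrow}
\end{align}
It is likely that $|\alpha_0|=|\ip{\theta^0}{e_1}|\gtrsim d^{-1/2}=1/(\eps\sqrt n)$. We claim that
\[
|\alpha_1|\ge|\alpha_0|,\qquad|\alpha_{t+1}|\ge1.8\,|\alpha_t|\quad(1\le t<\tau).
\]
Suppose these inequalities hold among $\alpha_0,\dots,\alpha_t$. For $s\le t$ we then have $\sum_{r\le s}\Lambda_{s-r}|\alpha_r|\lesssim|\alpha_s|$, because $3/2<1.8$. We also have $(1+s)^C/\sqrt n\lesssim\eps|\alpha_s|$. Induction in~\eqref{EqDelta} gives $\Delta_s\lesssim|\alpha_s|$, and~\eqref{EqGrow} gives $\bar\alpha_{s+1}=(4/(\pi r_s)+o(1))\alpha_s$. By Lemma~\ref{LemMemory}, the sum in~\eqref{EqAlpha} at time $t+1$ is $O(\eps^2|\alpha_t|)$. Therefore
\[
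\alpha_{t+1}=\Big(\frac4{\pi r_t}+o(1)\Big)\alpha_t .
\]
The factor is $4/\pi+o(1)$ for $t=0$ and $2+o(1)$ afterwards, which proves the claim.

Consequently $|\alpha_\tau|\ge1.8^{\tau-1}/\sqrt n\ge1$, contradicting $\alpha_\tau=o(1)$. So, on the likely events, the iterates leave the band by time $\tau+1$. This completes the proof of Theorem~\ref{ThmRandom}. \qed

\section{Proof of Theorem~\ref{ThmAE}}\label{AppAE}

We have $M_n(\theta)-\theta=\widehat\Sigma^{-1}\nabla\mathcal L(\theta)$, and convexity of $\log\cosh$ gives
\[
\mathcal L(M_n(\theta))-\mathcal L(\theta)\ge\tfrac12\big\|\widehat\Sigma^{1/2}(M_n(\theta)-\theta)\big\|^2 .
\]
For an analytic objective, these two properties imply that bounded orbits converge and that local maxima are Lyapunov stable~\cite{AMA}. As $M_n$ is bounded, every orbit converges to a fixed point.

The Jacobian $\nabla M_n=\widehat\Sigma^{-1}\E_n[f_uxx^T]$ is almost surely invertible everywhere. For such a map, the initial points whose orbits converge to a fixed point with a Jacobian eigenvalue of modulus greater than one form a null set~\cite{Lee}. It thus suffices to show that every fixed point $\theta$ either has $\err(\theta)\lesssim\stat$, or admits a vector $v$ with
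\begin{equation}\label{EqUnstable}
\E_n[f_u\ip xv^2]>\ip v{\widehat\Sigma v}.
\end{equation}
Indeed, \eqref{EqUnstable} gives a Jacobian eigenvalue above one, and also $\ip v{\nabla^2\mathcal L(\theta)v}>0$.

If $a^2\le K\eps$, then either $r\le k<\eps^2$ or~\eqref{EqWeak} applies. In both cases $\err(\theta)\lesssim\sqrt\eps\asymp\stat$. Let $a^2>K\eps$, with $K$ large. There are three cases.

\paragraph{Case $k<\eps^2$:} Since $\E[y^2\xi^2]=1+2a^2$, Lemma~\ref{LemUnif} with $q=y^2\xi^2$ and $j=0$ gives $\E_n[f_u\xi^2]\ge1+2a^2-C\eps$. So~\eqref{EqUnstable} holds with $v=e_1$.

\paragraph{Case $k\ge\eps^2$, outside the band:} Theorem~\ref{ThmConv}, applied to the constant orbit, gives $\err(\theta)\lesssim\eps/a$. If $\sigma\le c_0$, Lemma~\ref{LemSamp}(c) improves this to $O(\sigma\eps)$.

\paragraph{Case $k\ge\eps^2$, inside the band:} Here $\|M(\theta)\|=r(1+O(\eps))$. Lemma~\ref{LemPop}(c) gives $A=1+O(\eps)$ and $\E[f_u\ip xe^2]\ge1+a^2/2-C\eps$, where $e=e(\theta)$. If $a\le1/2$, Lemma~\ref{LemUnif} with $q=y^2\one\{y^2\le1/\eps\}$ shows that the sample average is smaller by at most $C\eps$. So~\eqref{EqUnstable} holds with $v=e$.

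If $a>1/2$, put $h=\min\{y^2\ip xe^2,H\}\sech^2(kZ)$. The tilted moments in the proof of Lemma~\ref{LemPop}(c) are bounded, so $1.1\,\sigma^2\le\E h\lesssim\sigma^2$ for a large constant $H$. The function $h/H$ is a mixture of indicators from a simple family. By~\eqref{EqSets} and Jensen's inequality,
\[
|\E_nh-\E h|\lesssim\eps\sigma\sqrt{1+\log(1/\sigma)}+\eps^2\log(1/\eps)=o(\sigma^2),
\]
where we used $\sigma^{-2}=1+\eta^2$ and the assumption on $n$. Since $f_u\ip xe^2\ge h/\sigma^2$, inequality~\eqref{EqUnstable} holds again. \qed

\section{Proof of Theorem~\ref{ThmBad}}\label{AppBad}

We first maximize the likelihood on the equator. We then release the signal coordinate, while penalizing changes of the labels of observations with large response. The penalty turns out to be locally constant at the optimum.

Choose $\iota\in(0,1/10)$ with $1+4\iota\le2/\kappa$, and put $y_0=\eps^{3\iota}$. The hypotheses give $\sigma\le\eps^{1+4\iota}=o(\eps y_0)$ and $\sqrt{\log n/n}=o(\eps^2)$. Let $\Pi'$ be the projection onto $X(e_1^\perp)$, and let $\zeta$ be the unit vector, in $\|\cdot\|_n$, along $(I-\Pi')\xi$. Since $\Pi'$ is a uniform projection independent of $\xi$, and $d\gg\log n$, it is likely that
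\[
\min_i\Pi'_{ii}\ge\eps^2/2,\qquad\|\Pi'\xi\|_n\lesssim\eps,\qquad\max_i\zeta_i^2\lesssim\log n .
\]

\paragraph{A dual problem:} Let $\mathcal I:[-1,1]\to[0,\log2]$ be the convex conjugate of $\log\cosh$. For $\phi\in\prod_i[-|y_i|,|y_i|]$, put
\[
\mathcal D_0(\phi)=\tfrac12\|\Pi'\phi\|_n^2-\frac{\sigma^2}n\sum_i\mathcal I(\phi_i/|y_i|),\qquad
\mathcal D(\phi)=\mathcal D_0(\phi)+\tfrac12\ip\zeta\phi_n^2 .
\]
Write $\mathbf f(\theta)=(f(\ip{x_i}\theta,y_i))_i$. By conjugacy, $\mathcal L(\theta)\le\mathcal D(\mathbf f(\theta))$, with equality when $X\theta=\Pi\mathbf f(\theta)$.

Let $\phi^0$ maximize $\mathcal D_0$, chosen as a function of $\Pi'$ and $(|y_i|)_i$. The signs of the $\xi_i$ are independent and uniform given $\Pi'$ and $(|\xi_i|,|y_i|)_i$. So it is likely that $|\ip\zeta{\phi^0}_n|\lesssim\sqrt{\log n/n}=o(\eps^2)$. Testing with $\phi_i=|y_i|\sign\ip{x_i}v$, for a fixed unit $v\perp e_1$, shows that likely $\mathcal D_0(\phi^0)\gtrsim1$.

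Put $\alpha=c_1\eps^2$ for a small constant $c_1$. Let $\vartheta$ be a smooth function with $\vartheta(t)=t^2/2$ for $|t|\le\alpha$, and with $0\le\vartheta\lesssim\alpha^2$, $|\vartheta'|\lesssim\alpha$ and $|\vartheta''|\lesssim1$ everywhere. Call $i$ \emph{large} if $|y_i|\ge y_0$. Let $\phi$ maximize the upper semicontinuous function
\[
\mathcal D_0(\phi)+\vartheta(\ip\zeta\phi_n)-\frac{\eps^2}8\mu(\phi),\qquad
\mu(\phi)=\frac1n\sum_{i\text{ large}}y_i^2\one\{\phi_i\phi_i^0<0\}.
\]
Comparison with $\phi^0$ gives
\begin{equation}\label{EqFlips}
\mu:=\mu(\phi)\lesssim\alpha^2/\eps^2=c_1\alpha .
\end{equation}

\paragraph{Optimality conditions:} The second derivative of $n(\frac12\|\Pi'\phi\|_n^2+\vartheta(\ip\zeta\phi_n))$ in each coordinate is at least $\eps^2/3$. If $\phi_i=0$ for a large $i$, then one of the values $\pm|y_i|$ would raise $n$ times the objective by at least
\[
\eps^2y_i^2/6-\sigma^2\log2-\eps^2y_i^2/8>0 .
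\]
So no large coordinate vanishes, and $\mu(\cdot)$ is constant near $\phi$. Also, $\phi$ is an interior point, because $\mathcal I'$ is infinite at $\pm1$. The first- and second-order conditions read
\begin{equation}\label{EqKKT}
\phi=\mathbf f(\theta)\quad\text{with}\quad X\theta=\Pi'\phi+\vartheta'(\ip\zeta\phi_n)\,\zeta,\qquad y_i^2-\phi_i^2\le3\sigma^2/\eps^2\le y_0^2 .
\end{equation}
The same statements hold for $\phi^0=\mathbf f(\theta')$, where $X\theta'=\Pi'\phi^0$. Both $\theta$ and $\theta'$ have norm of order one, since $\mathcal D_0(\phi)\ge\mathcal D_0(\phi^0)-C\alpha^2$. Their $e_1$-components are $O(\alpha)$.

\paragraph{The cutoff in $\vartheta$ is inactive:} Let $S$ be the event that $\ip x\theta$ and $\ip x{\theta'}$ have different signs, and put
\[
R=|y|\sech\big(y\ip x\theta/\sigma^2\big)+|y|\sech\big(y\ip x{\theta'}/\sigma^2\big),\qquad\Delta=\|\theta-\theta'\|+\eps^{2-2\iota}.
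\]
For unit $v$, Gaussian integration gives $\E[R(1+|\ip xv|)]\lesssim\sigma^2$ and $\E[\one_S(1+|\ip xv|)]\lesssim\|\theta-\theta'\|$. We use Lemma~\ref{LemUnif} with $p=(1-\iota)/2$, for which $\eps s^p\le s+\eps^{2-2\iota}$ for all $s\ge0$. It yields
\[
\E_n[R(1+|\ip xv|)]\lesssim\eps^{2-2\iota},\qquad\E_n[\one_S(1+|\ip xv|)]\lesssim\Delta .
\]
By $1-\tanh|z|\le\sech^2z$ and the last inequality in~\eqref{EqKKT}, we have coordinatewise
\[
|\phi-\phi^0|\le R+2|y|\one_S,\qquad|y|\,|\phi-\phi^0|\le y_0R+2y^2\one_S .
\]
At most $n\mu/y_0^2\lesssim n\eps^{2-6\iota}$ large indices lie in $S$. By~\eqref{EqSubset} and Cauchy--Schwarz, they contribute $O(\sqrt\mu\,\eps^{1-4\iota})=O(\eps^{2-4\iota})$ to $\E_n[|y\ip xv|\one_S]$. The other indices contribute $O(y_0\Delta)$. Thus
\[
\|\Pi'(\phi-\phi^0)\|_n\lesssim\sup_{\|v\|=1}\E_n\big[|\phi-\phi^0|\,|\ip xv|\big]\lesssim\eps^{2-4\iota}+y_0\Delta .
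\]
By~\eqref{EqKKT}, $\Delta$ obeys the same bound. Since $y_0=o(1)$, both quantities are $O(\eps^{2-4\iota})$. Consequently,
\[
\E_n\big[|y|\,|\phi-\phi^0|\big]\lesssim y_0\eps^{2-2\iota}+y_0^2\Delta+\mu=\mu+o(\eps^2).
\]
As $|\phi-\phi^0|\le2|y|$, this also gives $\|\phi-\phi^0\|_n\lesssim\eps$. Using $|\xi|\lesssim|y|+\sigma|w|$, the likely bound $\|w\|_n\lesssim1$, and~\eqref{EqFlips}, we conclude that
\[
|\ip\zeta\phi_n|\lesssim|\ip\zeta{\phi^0}_n|+\E_n\big[|y|\,|\phi-\phi^0|\big]+\sigma\eps+\|\Pi'\xi\|_n\|\Pi'(\phi-\phi^0)\|_n\lesssim c_1\alpha+o(\eps^2).
\]
The implied constant does not depend on $c_1$. Hence $|\ip\zeta\phi_n|<\alpha$ when $c_1$ is small.

Near $\phi$, the objective therefore equals $\mathcal D$ minus a constant. So $\phi$ is a local maximizer of $\mathcal D$, and $X\theta=\Pi\phi$ by~\eqref{EqKKT}. For $\widetilde\theta$ near $\theta$,
\[
\mathcal L(\widetilde\theta)\le\mathcal D(\mathbf f(\widetilde\theta))\le\mathcal D(\phi)=\mathcal L(\theta).
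\]
Thus $\widehat\theta=\theta$ is a local maximizer of the likelihood, with $|\psi(\widehat\theta)|=O(\eps^2)\le\eps$. It is Lyapunov stable by the first paragraph of Appendix~\ref{AppAE}, which gives the open set of trapped initial points. \qed

\end{document}
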